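\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{satz}{Theorem}[section]
\newtheorem{lem}[satz]{Lemma}
\newtheorem{pro}[satz]{Proposition}
\newtheorem{kor}[satz]{Corollary}

\newcommand{\nr}{\par\medskip\refstepcounter{satz}\noindent{\bf\thesatz}\ }
\newcommand{\pf}{\noindent{\sc Proof:}\ }
\newcommand{\eop}{\hfill$\square$\par\medskip}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\koke}{\operatorname{Coker}}
\newcommand{\ke}{\operatorname{Ker}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\gp}{{\rm gp}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\oX}{\overline{X}}
\newcommand{\oY}{\overline{Y}}
\newcommand{\oV}{\overline{V}}
\newcommand{\oL}{\overline{L}}
\newcommand{\oA}{\overline{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Af}{\mathbb{A}}
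\newcommand{\Gm}{\mathbb{G}_m}

\title{A Characterization of Smooth Log Schemes with Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grosse-Kl\"onne gave a sufficient condition, in terms of charts, for a log scheme with boundary to be smooth over a closed log subscheme of a toric base. We give a necessary and sufficient one, valid over every fine base. We also show that smoothness is equivalent to weak smoothness, and to a Jacobian condition. The definitions need some amendments, which we justify by examples. Over the log point we determine the local structure of all saturated smooth objects.
\end{abstract}

\begin{center}{\bf Introduction}\end{center}

By a theorem of K.~Kato \cite[3.5]{K}, log smoothness can be described either by an infinitesimal lifting property or by toric charts. To study the cohomology of non-proper log schemes, Grosse-Kl\"onne \cite{GK} introduced {\it $T$-log schemes with boundary} $(\oX,X)$. Here $X$ is a dense open part of a log scheme $\oX$, and only $X$ is required to map to the base $T$. He calls $(\oX,X)$ {\it weakly smooth} if it has the infinitesimal lifting property. He calls it {\it smooth} if in addition its products with other objects $(\oV,V)$ become classically smooth over $\oV$ after exactifying a diagonal. This second property is what makes crystalline and rigid cohomology independent of embeddings.

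The main theorem of his paper, \cite[Theorem 2.5]{GK}, derives smoothness from the existence of certain charts, if $T$ is an exact closed log subscheme of a monoid scheme $W[Q]$ over a locally noetherian $W$. The theory is applied in the construction of the rigid Hyodo--Kato isomorphism \cite{GK2}. Ertl and Yamada \cite{EY} corrected the definition of thickenings and introduced, for weak formal schemes, a further chart condition called strong smoothness, which again implies smoothness. We are not aware of a converse in the literature. In fact the condition of \cite{GK} is not necessary: it fails for one component of a semistable curve over the log point (see \ref{branch}).

We prove the full analogue of Kato's theorem, for any scheme $W$ and any fine log scheme $T$ over it (Theorem \ref{main}). If $T$ has a chart $Q$, it says that for $(\oX,X)$ locally of finite presentation the following are equivalent:
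\begin{itemize}
\item $(\oX,X)$ is smooth;
\item $(\oX,X)$ is weakly smooth;
\item $X$ is log smooth over $T$, and $\Omega^1_{\oX/W}/\langle\dlog Q\rangle$ is a vector bundle extending $\Omega^1_{X/T}$;
\item locally there is a chart $Q\to P^{\gp}\supset P$ which satisfies Kato's conditions, in their \'etale form, on $X$, and for which $\oX\to W[P]$ is {\it unramified}.
\end{itemize}
So the second property in the definition of smoothness follows from the first. The theorem also identifies the right condition on the base: $T\to W[Q]$ need not be a closed immersion, but it must be formally unramified along the image of $X$.

These statements require care with the definitions, since read literally those of \cite{GK} do not make \cite[Theorem 2.5]{GK} true. We adopt the correction of \cite{EY}, and we build in three things which the proof in \cite{GK} takes for granted: charts exist, boundary exactness survives \'etale localization, and the products used are fine. Section 2 gives a counterexample for each omission. We also drop an axiom, called $(*)$ below, which excludes $(\Af^1,\Gm)$ over $\ZZ/p^2$. This admits more test objects and so strengthens the sufficiency statements. For the converse we show separately that keeping $(*)$ does not enlarge the class of smooth objects over log points, nor that of saturated ones over toric bases with $W$ regular, although it does over some other bases.

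Section 1 sets up the category and its products. Section 2 contains the main theorem. In Section 3 we classify the saturated smooth objects over the log point, obtain flat local liftings for them, and discuss the axiom $(*)$.

\section{Log schemes with boundary and their products}

\nr\label{facts} All schemes lie over a fixed scheme $W$, which carries the trivial log structure. Log structures live on the \'etale site and are fine unless we say otherwise. Fibre products are formed among fine log schemes, and $\Omega^1$ denotes log differentials. For a fine monoid $P$ we write $W[P]$ for $W\times\spec\ZZ[P]$ with its usual log structure. An {\it immersion} of log schemes is an immersion of schemes which is surjective on log structures. Immersions and closed immersions are stable under base change. We use the following results of \cite{K}.
\begin{description}
\item[(F1)] Let $x$ be a geometric point of a log scheme $A$, let $H$ be a finitely generated abelian group, and let $H\to\cN^{\gp}_{A,x}$ be surjective modulo units. Then the preimage $P$ of $\cN_{A,x}$ is a fine monoid with $P^{\gp}=H$, and it is a chart near $x$ \cite[2.10]{K}.
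\item[(F2)] For $F\to R$ a homomorphism of fine monoids, $\Omega^1_{W[R]/W[F]}=\cO\otimes\koke(F^{\gp}\to R^{\gp})$. If the kernel and the torsion of the cokernel of $F^{\gp}\to R^{\gp}$ are finite, then $W[R]\to W[F]$ is log smooth where their orders are invertible. A strict morphism is log smooth (log \'etale) if and only if it is smooth (\'etale) on schemes \cite[1.8, 3.4, 3.8]{K}.
\item[(F3)] A morphism of log smooth $T$-log schemes which induces an isomorphism on $\Omega^1_{-/T}$ is log \'etale. If $g:X\to T$ is log smooth, $g^*\Omega^1_{T/W}\to\Omega^1_{X/W}$ is injective \cite[3.12]{K}.
\item[(F4)] \'Etale locally, a closed immersion has an {\it exactification}: it is an exact closed immersion followed by a log \'etale morphism \cite[4.10]{K}.
\end{description}
By (F1), a morphism which is bijective on the stalks of $\cN/\cO^\times$ at a point is strict near that point. This gives:
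\begin{description}
\item[(F5)] Suppose a composite $Y\to Z'\to Z$ is strict. If $Y\to Z'$ is strict, or if $Z'\to Z$ is an immersion, then $Z'\to Z$ is strict near the image of $Y$.
\end{description}

\nr\label{Gstr} We fix a log scheme $T$, a finitely generated abelian group $G$ and a homomorphism $\sigma:G\to\Gamma(T,\cN_T^{\gp})$. The main case is $G=Q^{\gp}$ for a chart $Q$ of $T$, but we assume nothing about $\sigma$.

A {\it $G$-log scheme} is a log scheme $A$ with a homomorphism $\tau:G\to\Gamma(A,\cN_A^{\gp})$. A {\it $G$-morphism} is a morphism respecting $\tau$. Every $T$-log scheme is a $G$-log scheme. Put
$$\Omega^1_{A/G}=\Omega^1_{A/W}\,/\,\cO_A\cdot\dlog\tau(G).$$
A {\it chart} $(P,\rho)$ of $A$ consists of a fine monoid $P$, a homomorphism $\rho:G\to P^{\gp}$ and a strict $G$-morphism $A\to W[P]$. Charts exist \'etale locally, by (F1) applied to a group with direct summand $G$.

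For $G$-log schemes $A$ and $B$, the pairs of morphisms $L\to A$, $L\to B$ which induce the same $G$-structure on $L$ are represented by a closed log subscheme $A\times_GB$ of $A\times_WB$. Indeed, by descent we may assume that $A$ and $B$ have charts with monoids $P$ and $F$. If $R$ is the image of $P\oplus F$ in $P^{\gp}\oplus_GF^{\gp}$, then
$$A\times_GB=(A\times_WB)\times_{W[P\oplus F]}W[R].$$
The next lemma is the computation in the proof of \cite[Theorem 2.4]{GK}.

\begin{lem}\label{ambient} Let $P$ be a fine monoid and $\rho:G\to P^{\gp}$ a homomorphism. Let $E\to W[P]$ be strict and \'etale. Suppose that $\ke\rho$ and the torsion of $\koke\rho$ are finite, of orders invertible on $E$. Then for every $G$-log scheme $B$ the projection $E\times_GB\to B$ is log smooth, with sheaf of differentials $\cO\otimes\koke\rho$.
\end{lem}

\pf Locally on $B$, with $F$ and $R$ as above, $E\times_GB$ is strict and \'etale over $W[P]\times_GB=W[R]\times_{W[F]}B$. The cokernel of $F^{\gp}\to R^{\gp}$ is $\koke\rho$, and its kernel is a quotient of $\ke\rho$. Apply (F2).\eop

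\nr\label{pairs}{\bf Definition:} A quasi-compact strict open immersion $i:X\to\oX$ is {\it log schematically dense} if the maps of sheaves $\cO_{\oX}\to i_*\cO_X$ and $\cN_{\oX}^{\gp}\to i_*\cN_X^{\gp}$ are injective. A {\it $T$-log scheme with boundary} $(\oX,X)$ is such an immersion together with a morphism $g:X\to T$ for which $g^*\sigma$ extends to a $G$-structure $\tau$ on $\oX$. A {\it morphism} $(\oY,Y)\to(\oX,X)$ is a morphism $\oY\to\oX$ which restricts to a $T$-morphism $Y\to X$.

\medskip
By density, $\tau$ is unique and all morphisms are $G$-morphisms. We record two more facts about density.
\begin{description}
\item[(D1)] Let $Y\subset\oY$ be log schematically dense and let $\Pi\to B$ be a closed immersion. A morphism $\oY\to B$ factors through $\Pi$ if its restriction to $Y$ does. Indeed, factoring means that certain functions pull back to zero and that certain pairs of sections of the log structure have equal pull backs.
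\item[(D2)] Let $\oL'\to\oL$ be an exact closed immersion with ideal $I$ of square zero, and let $L\subset\oL$ be open. Suppose that $L\cap\oL'$ is log schematically dense in $\oL'$, and that no non-zero local section of $I$ vanishes on $L$. Then $L$ is log schematically dense in $\oL$. Indeed, the kernels of $\cO_{\oL}\to\cO_{\oL'}$ and $\cN_{\oL}^{\gp}\to\cN_{\oL'}^{\gp}$ are $I$ and $1+I$.
\end{description}

\nr\label{thick} Let $A$ be a $G$-log scheme and let $\pi:\cF\to\Omega^1_{A/G}$ be a surjection from a free module of finite rank. We define a square zero thickening $A_\pi$ of $A$, with ideal $\ke\pi$, by
\begin{align*}
\cO_{A_\pi}&=\{(a,e)\in\cO_A\oplus\cF:\ da=\pi(e)\},\\
\cN_{A_\pi}&=\{(m,e)\in\cN_A\times\cF:\ \dlog m=\pi(e)\},\qquad\alpha(m,e)=(\alpha(m),\alpha(m)e).
\end{align*}
Here $\cF^2=0$, and $b\in\cO_W$ maps to $(b,0)$. This is an integral log structure, and its quotient by units is that of $\cN_A$. Locally choose a chart $P\to\cN_A$ with $P^{\gp}$ free and lift $\dlog:P^{\gp}\to\Omega^1_{A/G}$ to $\cF$. This gives a chart of $\cN_{A_\pi}$. So $A_\pi$ is fine and $A\to A_\pi$ is exact. We give $A_\pi$ the $G$-structure $(\tau,0)$. Two properties follow from the formulas.

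(a) Let $\epsilon:A_\pi\to B$ be a $G$-morphism with restriction $f:A\to B$. The second components of $\epsilon^*$ form a log derivation which kills $\tau(G)$. Hence $f^*\Omega^1_{B/G}\to\Omega^1_{A/G}$ lifts to $\cF$. If this map is bijective, $\pi$ splits and $\Omega^1_{A/G}$ is locally free.

(b) Suppose that on an open $U\subset A$ the $G$-structure comes from a morphism $g:U\to T$, and that $\Omega^1_{U/G}=\Omega^1_{U/T}$. Then $b\mapsto(g^*b,0)$ extends $g$ to $U_\pi$, compatibly with the $G$-structure.

\section{Smoothness}

\nr\label{defsm}{\bf Definition:} (1) A {\it first order thickening} is a morphism $(\oL',L')\to(\oL,L)$ such that $\oL'\to\oL$ is an exact closed immersion with ideal of square zero and $L'=\oL'\cap L$.

(2) A morphism $(\oY,Y)\to(\oV,V)$ is a {\it boundary exact closed immersion} if $\oY\to\oV$ is an exact closed immersion with the following property. Let $\oV'$ be affine and \'etale over $\oV$, and denote preimages by a prime. Then every quasi-compact open $U$ with $Y'\subset U\subset V'$ is schematically dense in some open neighbourhood of $\oY'$.

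(3) We say that $(\oX,X)$ is {\it locally of finite presentation} if $\oX\to W$ and $X\to T$ are. (The second condition follows from the first if $T$ is locally of finite type over $W$.) It is {\it weakly smooth} if moreover, for every first order thickening, every morphism $(\oL',L')\to(\oX,X)$ extends \'etale locally to $(\oL,L)$.

(4) A {\it test datum} is a diagram $(\oX,X)\leftarrow(\oY,Y)\to(\oV,V)$ whose right arrow is a boundary exact closed immersion. A {\it product} for it is any fine closed log subscheme $\Pi$ of $\oX\times_G\oV$ through which $X\times_TV$ factors. By (D1) we get a diagonal $\oY\to\Pi$. We call $(\oX,X)$ {\it smooth} if it is weakly smooth and if, for every test datum and every product $\Pi$, the diagonal has \'etale locally on $\oY$ an exactification
$$\oY\longrightarrow Z\longrightarrow\Pi$$
for which $Z\to\oV$ is strict and smooth.

\nr\label{compare} We list the differences from \cite[1.5, 2.1]{GK}. In the examples $W=\spec k$ for a field $k$, unless another base is named.

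(a) The condition $L'=\oL'\cap L$ is due to Ertl and Yamada, who show that \cite[Proposition 2.3]{GK} fails without it \cite[\S1.1]{EY}.

(b) Instead of the existence of $\tau$, \cite{GK} requires that
$$\cN_{\oX}^{\gp}=(i^{\log}_*\cN_X)^{\gp},\leqno(*)$$
where $i_*^{\log}$ is the direct image of log structures. This fails for $(\Af^1,\Gm)$ over $\ZZ/p^2$ with the log structure given by the coordinate $t$, because of the section $t+p$. Such objects are needed for crystalline cohomology.

The existence of $\tau$, and so of charts, is derived from $(*)$ in \cite[Lemma 1.3]{GK}, but it has to be assumed. Let $\mathfrak m=(x,y,z)\subset k[x,y,z,(1+z)^{-1}]$ and $\oV=\spec(k+\mathfrak m^2)$, with trivial log structure. Let $V$ be the complement of the singular point, mapped to $T=W[\ZZ]$ by $1+z$. Let $\oY$ be the image of the plane $z=0$, mapped to $1\in T$, and let $Y=\oY\cap V$. Both objects satisfy $(*)$ by Krull's principal ideal theorem, and \ref{defsm}(2) holds because $\oV$ is integral and geometrically unibranch. If $(T,T)$ passed this test, a local section of $Z\to\oV$ would make $z$ regular on $\oV$, which it is not.

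(c) In \cite{GK} the property in \ref{defsm}(2) is stated only for $\oV'=\oV$, but it is used after localization. The global version is not enough. Let $T=W[\NN]$ with coordinate $q$, let $\oX=W[\NN^2]$ with coordinates $u,w$, and let $X=\{u\neq0\}$, $q=uw$. This is \cite[2.7(b)]{GK}. Inside $\oX$ take
$$V=\oV=\{uw=0\},\qquad\oY=\{w=0\}\sqcup\{(0,1)\},\qquad Y=\oY-\{(0,0)\}.$$
Map $\oY$ to $\oX$ by the inclusion on the line, and by exchanging $u$ and $w$ on the point. Every neighbourhood of $Y$ is dense in $V$. The coordinate $w$ of $\oX$ vanishes on the schematic closure of $X\times_TV$. On an exactification $Z$, near the origin, it differs by a unit from the coordinate $w$ of $V$. So $Z\to V$ is not flat.

(d) In \cite{GK} the only product considered is the log schematic image $\oX\overline{\times}_T\oV$ of $X\times_TV$ in $\oX\times_W\oV$. The two $G$-structures agree on it. So it is one of our products $\Pi$ whenever it is fine, which the notion of exactification presupposes. It is not always fine. Let $T=\oX=W[\NN^2]$ with coordinates $t_1,t_2$, let $X=\Gm^2$, and let $V=\oV=\{t_1w=t_2z\}\subset\Af^4$ be strict over $T$. One gets the scheme $V$ with the log structure generated by $t_1,t_2$ inside $\cO_V$. If this were fine, $\NN^2$ would be a chart near the origin. But $t_1/t_2$ is a unit at the generic point of $\{t_1=t_2=0\}$.

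\nr\label{conds} Let $(\oX,X)$ be locally of finite presentation. We consider a Jacobian condition and a chart condition.
\begin{description}
\item[(J)] $X\to T$ is log smooth, $\Omega^1_{\oX/G}$ is locally free, and the natural surjection $\Omega^1_{X/G}\to\Omega^1_{X/T}$ is bijective.
\item[(C)] \'Etale locally, $\oX$ has a chart $(P,\rho)$ such that
\begin{description}
\item[(i)] $\ke\rho$ and the torsion of $\koke\rho$ are finite, of orders invertible on $\oX$;
\item[(ii)] $\oX\to W[P]$ is unramified on underlying schemes;
\item[(iii)] $X\to W[P]\times_GT$ is log \'etale.
\end{description}
\end{description}
The local freeness in the next proposition corresponds to \cite[Lemma 2.8]{GK}. The point to watch is that the thickenings used must have dense interior.

\begin{pro}\label{wJ} A weakly smooth $(\oX,X)$ satisfies {\rm (J)}.
\end{pro}

\pf Thickenings with $L=\oL$ show that $g:X\to T$ is log smooth.

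{\it Step 1: $\Omega^1_{X/G}=\Omega^1_{X/T}$.} Let $\mu:\oL'=\Af^1_X\to X$ be the affine line with coordinate $s$ and the log structure pulled back from $X$. The open $L'=\{s\ne0\}$ is schematically dense. It is log schematically dense because $\cN/\cO^\times$ is constant along the fibres of $\mu$. Put $M=\mu^*\Omega^1_{X/G}$; multiplication by $s$ is injective on $M$. Let $\oL$ be the trivial square zero extension of $\oL'$ by $M$, with the log structure pulled back from $X$, and let $L=\{s\neq0\}$. By (D2), $L$ is log schematically dense.

Extensions of $\mu$ to $\oL$ over $W$ correspond to linear maps $\mu^*\Omega^1_{X/W}\to M$, the projection corresponding to zero \cite[3.9]{K}. The same holds locally. Let $c:\mu^*\Omega^1_{X/W}\to M$ be the quotient map, and let $h:L\to X$ correspond to $s^{-1}c$. Since $c$ kills $\dlog\tau(G)$, the morphism $h$ induces the same $G$-structure as the projection. So $gh:L\to T$ makes $(\oL,L)$ a first order thickening of $(\oL',L')$.

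By weak smoothness, $\mu$ extends \'etale locally to a morphism $\epsilon$ with $g\epsilon=gh$ on $L$. It lands in $X$, so it corresponds to a linear map $e$. Let $\omega$ be a local section of the image of $g^*\Omega^1_{T/W}$ in $\Omega^1_{X/W}$. Then
$$c(\mu^*\omega)=s\cdot e(\mu^*\omega)$$
holds where $s\neq0$, hence everywhere. Setting $s=0$ shows that $\omega$ vanishes in $\Omega^1_{X/G}$.

{\it Step 2: $\Omega^1_{\oX/G}$ is locally free.} Let $A\subset\oX$ be an affine open and $U=A\cap X$. As $\Omega^1_{A/G}$ is of finite type, we can choose $\pi$ as in \ref{thick}. The ideal $\ke\pi$ lies in a free module, so $U_\pi$ is log schematically dense in $A_\pi$ by (D2). By Step 1 and \ref{thick}(b), $(A,U)\to(A_\pi,U_\pi)$ is a first order thickening. Hence $A\to\oX$ extends \'etale locally to a $G$-morphism $A_\pi\to\oX$. Now apply \ref{thick}(a).\eop

\begin{pro}\label{JC} {\rm (J)} implies {\rm (C)}. Near a given geometric point $x$, the monoid $P$ can be taken to be the full preimage of $\cN_{\oX,x}$ in $P^{\gp}$.
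\end{pro}

\pf We adapt the construction in the proof of \cite[3.5]{K}; see also \cite[\S6]{FK}. Write $N=\cN_{\oX,x}$ and $\overline N=N/N^\times$, and let $\kappa$ be the residue field of the strictly henselian ring $\cO_{\oX,x}$. A local ring is additively generated by its units, so the $\dlog m$ with $m\in N$ generate the stalk of $\Omega^1_{\oX/G}$. Choose $m_1,\dots,m_d\in N$ giving a basis. Together with $\tau$ they define
$$\varphi:H_0=G\oplus\ZZ^d\longrightarrow N^{\gp}.$$
Let $C$ be the cokernel of $H_0\to\overline N^{\gp}$. The rules $da\mapsto0$, $\dlog m\mapsto1\otimes m$ define a surjection $\Omega^1_{\oX/G}\otimes\kappa\to\kappa\otimes C$ which kills our basis. So $C$ is finite, of order $n$ invertible in $\kappa$.

Write $C=\bigoplus_{j=1}^r\ZZ/n_j$ and lift the generators to $c_j\in N^{\gp}$. Then $c_j^{n_j}=\varphi(h_j)u_j$ with $h_j\in H_0$ and units $u_j$. Dividing $c_j$ by an $n_j$-th root of $u_j$, we may assume $u_j=1$. Put
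$$H=\Big(H_0\oplus\bigoplus_j\ZZ e_j\Big)\Big/\langle n_je_j-h_j:1\le j\le r\rangle,$$
and extend $\varphi$ by $e_j\mapsto c_j$. Then $H_0\subset H$ has index $n$, and $H\to\overline N^{\gp}$ is surjective. By (F1), $P=\varphi^{-1}(N)$ and the inclusion $\rho:G\to H$ form a chart near $x$.

The group $H/G$ contains $\ZZ^d$ with index $n$. So after shrinking, (i) holds and
$$\dlog:\cO_{\oX}\otimes H/G\longrightarrow\Omega^1_{\oX/G}$$
is bijective. Surjectivity gives $\Omega^1_{\oX/W[P]}=0$. As $\oX\to W[P]$ is strict, this is the classical sheaf of differentials, and (ii) follows. On $X$, by (J) and Lemma \ref{ambient}, bijectivity says that $X\to W[P]\times_GT$ induces an isomorphism on differentials over $T$. So (iii) follows from (F3).\eop

\begin{lem}\label{dense} Let $(\oY,Y)\to(\oV,V)$ be a boundary exact closed immersion and $Z\to\oV$ a smooth morphism of schemes. Let $\oY'\to\oY$ be \'etale, let $y\in\oY'$, and let $s:\oY'\to Z$ be a $\oV$-morphism.

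{\rm (a)} After shrinking $\oY'$ around $y$, there is an \'etale $\oV'\to\oV$ with $\oY'=\oY\times_{\oV}\oV'$ such that $s$ extends to a $\oV$-morphism $\oV'\to Z$.

{\rm (b)} Let $Y'\subset\oY'$ be the preimage of $Y$. Every open $Z^0\subset Z$ containing $s(Y')$ is schematically dense near $s(y)$.
\end{lem}

\pf (a) Locally, $\oY'$ lifts to an \'etale $\oV$-scheme $\oV_1$ \cite[18.1.1]{EGA}, and $Z$ is \'etale over some $\Af^r_{\oV}$. Lifting the coordinates of $s$ gives $\oV_1\to\Af^r_{\oV}$. The pull back of $Z$ is \'etale over $\oV_1$ and has a section over $\oY'$. This section is an open immersion into the preimage of $\oY'$. Remove the rest of that preimage to get $\oV'$.

(b) Schematic density can be checked on an \'etale cover. By (a) we may therefore assume that $\oY'=\oY$, that $\oV$ and $Z$ are affine, and that $s$ extends to a section $s:\oV\to Z$. As $Y$ is quasi-compact, there is a quasi-compact open $U$ with $Y\subset U\subset V\cap s^{-1}(Z^0)$. By boundary exactness we may shrink $\oV$ so that $U$ is schematically dense in it.

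Let $Z^c$ be the union of those connected components of the fibres of $Z\to\oV$ which meet the section. For a smooth morphism of finite presentation this set is open \cite[15.6.5]{EGA}. The fibres of $Z^c$ are smooth and connected, hence integral, and those over $U$ meet $Z^0$. For a flat morphism locally of finite presentation, an open set which is schematically dense in each fibre is schematically dense \cite[11.10.10]{EGA}. So $Z^0\cap Z^c_U$ is schematically dense in $Z^c_U$. Finally $Z_U^c$ is schematically dense in $Z^c$, by flat base change.\eop

\begin{satz}\label{main} Let $W$ be any scheme, $T$ any fine log scheme over $W$, and $\sigma$ as in \ref{Gstr}. For a $T$-log scheme with boundary $(\oX,X)$ which is locally of finite presentation, the following are equivalent:
\begin{description}
\item[(a)] $(\oX,X)$ is smooth.
\item[(b)] $(\oX,X)$ is weakly smooth.
\item[(c)] $(\oX,X)$ satisfies the Jacobian condition {\rm (J)}.
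\item[(d)] $(\oX,X)$ satisfies the chart condition {\rm (C)}.
\end{description}
\end{satz}

\pf By Propositions \ref{wJ} and \ref{JC} it remains to deduce (a) from (d). As in \cite{GK}, we exactify in a larger, log smooth product and then use density.

{\it Step 1: An ambient space.} \'Etale morphisms lift locally along closed immersions, and boundary exactness is stable under \'etale base change. So both properties in (a) can be proved after replacing $\oX$ by \'etale neighbourhoods of its points, and the test objects and $\Pi$ accordingly. An unramified morphism is locally a closed immersion followed by an \'etale morphism \cite[18.4.7]{EGA}. We may thus assume that the chart factors as
$$\oX\longrightarrow E\longrightarrow W[P],$$
with an exact closed immersion on the left, and with $E$ affine and as in Lemma \ref{ambient}. Put $E_T=E\times_GT$. The morphism $X\to E_T$ is log \'etale by (iii). It is an immersion because $X\to E$ is one.

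{\it Step 2: Weak smoothness.} Let $(\oL',L')\to(\oL,L)$ be a first order thickening and $\mu:(\oL',L')\to(\oX,X)$ a morphism. Since $E\times_G\oL\to\oL$ is log smooth, $\mu$ extends \'etale locally to a $G$-morphism $\epsilon:\oL\to E$. Together with $L\to T$ it defines $L\to E_T$, whose restriction to $L'$ factors through $X$. As $X\to E_T$ is log \'etale, $L\to E_T$ itself factors through $X$. By (D1), $\epsilon$ factors through $\oX$. This is the required extension.

{\it Step 3: An exactification.} Let a test datum, a product $\Pi$ and a point $y$ of $\oY$ be given. Put $B=E\times_G\oV$. It is separated and log smooth over $\oV$, and $\Pi\to B$ and $\oY\to B$ are closed immersions. By (F4) there are an \'etale neighbourhood $\oY'$ of $y$ and an exactification
$$\oY'\longrightarrow Z\longrightarrow B.$$
By (F5) we may shrink $Z$ so that $Z\to\oV$ is strict. Being log smooth, it is then smooth. We will show that $Z\times_B\Pi\to Z$ is an isomorphism near $y$. Then $Z\to\Pi$ is defined there and is log \'etale by base change, which finishes the proof.

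{\it Step 4: A dense open subset of $Z$.} Let $Z_V\subset Z$ be the preimage of $V$. The morphisms $Z\to E$ and $Z_V\to V\to T$ define $Z_V\to E_T$. The projection
$$Z_V\times_{E_T}X\longrightarrow Z_V$$
is a log \'etale immersion, and $Y'\to Z_V$ factors through it. By (F5) it is strict on an open neighbourhood $Z^0$ of $Y'$. An \'etale immersion is open, so $Z^0$ is an open log subscheme of $Z$. By construction $Z^0\to B$ factors through $X\times_TV$, hence through $\Pi$. By Lemma \ref{dense}(b) we may shrink $Z$ and $\oY'$ around $y$ so that $Z^0$ is schematically dense in $Z$.

{\it Step 5: Conclusion.} The closed immersion $Z\times_B\Pi\to Z$ has a section over $Z^0$, so it is an isomorphism on underlying schemes. The strict morphism $\oY'\to Z$ factors through it. By (F5) it is therefore strict near $\oY'$, and so an isomorphism there.\eop

\nr\label{old} Suppose that $Q$ is a chart of $T$ and $G=Q^{\gp}$. For a chart $(P,\rho)$ let $P'\subset P^{\gp}$ be generated by $P$ and $\rho(Q)$. Comparing the functors represented, we find
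$$W[P]\times_GT=W[P']\times_{W[Q]}T=:W[P']_T.$$
Let $x$ be a geometric point with $\tau(Q)\subset\cN_{\oX,x}$, for instance a point of $X$. Let $F\subset P$ be the face of elements invertible at $x$. Then $\rho(Q)$ lies in the localization $P_F$, so $W[P']\to W[P]$ is an isomorphism over the neighbourhood $W[P_F]$ of the image of $x$. In particular $X\to W[P']_T$ is strict, and (iii) says that it is \'etale on underlying schemes.

In \cite[Theorem 2.5]{GK} one assumes that $W$ is locally noetherian, that $T\to W[Q]$ is a closed immersion, that (i) holds, and that $\oX$ is smooth over the schematic image $W[P]_T$ of $W[P']_T$ in $W[P]$. Then $\oX$ is locally \'etale over $W[P]_T\times\Gm^r$ for some $r$. By the preceding remark the chart $P\oplus\ZZ^r$ satisfies (C). So that theorem, read as in \ref{compare}, is a special case of the implication (d)$\Rightarrow$(a).

\medskip
The discussion following \cite[2.1]{GK} leaves open for which bases a log smooth $X$ gives a smooth $(X,X)$. We can now say exactly when it does.

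\begin{kor} Let $g:X\to T$ be log smooth, with $X$ locally of finite presentation over $W$. Then $(X,X)$ is smooth if and only if $g^*\Omega^1_{T/G}=0$. If this fails, no $(\oX,X)$ is smooth. For $G=Q^{\gp}$ with $Q$ a chart of $T$, the condition reads $g^*\Omega^1_{T/W[Q]}=0$.
\end{kor}

\pf By (F3), the kernel of $\Omega^1_{X/G}\to\Omega^1_{X/T}$ is $g^*\Omega^1_{T/G}$. The sheaf $\Omega^1_{X/T}$ is locally free. Now use (J).\eop

\section{Log points and the axiom $(*)$}

\subsection{Local models over the log point}

Here $W=\spec k$ for a field $k$, and $T$ is the standard log point, with generator $q$ and $G=\ZZ q$.

\nr\label{models} Let $P$ be a fine saturated monoid and $q\in P^{\gp}$ an element such that the torsion of $P^{\gp}/\ZZ q$ has order invertible in $k$. Each facet of $P$ gives a surjection $v_j:P^{\gp}\to\ZZ$, non-negative on $P$ and zero on the facet, and a divisor $D_j\subset W[P]$. Choose a non-empty set $I$ of indices $i$ with $v_i(q)>0$, and put
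$$K=\{m\in P:\ v_i(m)\ge v_i(q)\text{ for all }i\in I\},$$
$$\oA=\spec k[P]/(K),\qquad A=\oA-\bigcup_{j\notin I,\ v_j(q)\neq0}D_j.$$
The torsion of $P^{\gp}$ has order invertible in $k$, so $W[P]$ and the $D_j$ are normal. Thus $\oA$ is the Weil divisor $\sum_{i\in I}v_i(q)D_i$. We give it the induced log structure and $G$-structure.

\begin{satz}\label{class} Let $(\oX,X)$ be a $T$-log scheme with boundary, with $\oX$ saturated and locally of finite type over $k$. It is smooth if and only if, \'etale locally, there is a strict \'etale $G$-morphism $\oX\to\oA$ sending $X$ into $A$, for some $(P,q,I)$ as in \ref{models}.
\end{satz}

\pf Suppose such a morphism is given. Conditions (i) and (ii) are clear. Let $F$ be the face of elements of $P$ invertible at a point of $A$. For each facet containing $F$ we have $j\in I$ or $v_j(q)=0$. These facets define $P_F$, so $q\in P_F$ and $K\subset q+P_F$. Conversely $q+nf\in K$ for $f$ in the interior of $F$ and $n$ large. So $K$ and $q$ generate the same ideal of $P_F$. Hence $A$ is open in $W[P']_T$, and (iii) holds.

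Now let $(\oX,X)$ be smooth and $x$ a geometric point of $\oX$. Take the chart of Proposition \ref{JC} at $x$. Then $P$ is saturated and $x$ maps into every $D_j$. Choose $\oX\subset E$ as in Step 1 of the proof of Theorem \ref{main}. The preimages $E_j\subset E$ of the $D_j$ are normal, so after shrinking $E$ around $x$ they are irreducible.

The locus where $q\in\cN_E$ is $E^\circ=E-\bigcup_{v_j(q)<0}E_j$. By \ref{old}, $X$ is open in the Cartier divisor $\{q=0\}$ of $E^\circ$. This divisor has no embedded points, as $E$ is normal, and its generic points are those of the $E_j$ with $v_j(q)>0$. Let $I$ index those which lie in $X$. Then $X$ misses the other $E_j$ with $v_j(q)\neq0$. A function on $E$ vanishes on $X$ exactly when it vanishes to order at least $v_i(q)$ along $E_i$ for all $i\in I$. So $\oX$, the schematic closure of $X$, is the preimage of $\oA$ in $E$.\eop

\begin{kor} Let $\Lambda$ be an artinian local ring with residue field $k$, and $T_\Lambda=(\spec\Lambda,\,q\mapsto0)$. Every saturated smooth $(\oX,X)$ lifts \'etale locally to a smooth $T_\Lambda$-log scheme with boundary which is flat over $\Lambda$.
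\end{kor}

\pf The ring $\Lambda[P]/(K)$ is free over $\Lambda$, and $\oX\to\oA$ lifts to an \'etale scheme over it. The open set corresponding to $X$ is log schematically dense, by (D2) and induction on the length of $\Lambda$. The first paragraph of the previous proof verifies (C) over $\Lambda$.\eop

For semistable objects such liftings are constructed in \cite[\S3]{GK}, where they are the basis of the crystalline theory.

\nr\label{branch}{\bf Example:} The standard semistable objects of \cite[\S3]{GK} arise from $P=\NN^n$, $q=(1,\dots,1,r_{a+1},\dots,r_n)$ and $I=\{1,\dots,a\}$. So they are smooth for all $r_j\in\ZZ$. A simple case is
$$\oX=\{w=0\}\subset\spec k[u,w],\qquad X=\{u\neq0\},\qquad q=uw.$$
No chart of it satisfies the hypotheses of \cite[Theorem 2.5]{GK}. Indeed, $X\to T$ extends to $\oX$, so by \ref{old} these hypotheses would make $\oX\to T$ log smooth. Then the thickening $\{uw=w^2=0\}$ would retract onto $\oX$ \'etale locally at the origin. A retraction sends the section $w$ of the log structure to a unit multiple of $w$. This forces $w=0$ on the thickening, which is false.

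\subsection{Test objects satisfying $(*)$}

\nr A definition of smoothness with fewer test objects might admit more smooth objects. Say that a test datum {\it extends} if $\oY\to\oX$ extends to a $G$-morphism $\oV\to\oX$, \'etale locally near each point of $\oY$. By Lemma \ref{dense}(a), this follows from the existence of exactifications as in \ref{defsm}(4) for one product $\Pi$, or for $\oX\overline{\times}_T\oV$. So the conditions in the next theorem hold for objects which are smooth in the sense of \cite{GK}, where all test objects satisfy $(*)$.

\begin{satz}\label{star} Let $Q$ be a chart of $T$ and $G=Q^{\gp}$. Let $(\oX,X)$ be locally of finite presentation and satisfy $(*)$. Assume one of the following:
\begin{description}
\item[(1)] $T\to W$ is a closed immersion on underlying schemes;
\item[(2)] $W$ is regular, $T=W[Q]$, $G$ is torsion free, and $\oX$ is saturated.
\end{description}
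Then $(\oX,X)$ is smooth if and only if $X\to T$ is log smooth and every test datum whose members satisfy $(*)$ extends.
\end{satz}

\pf We have seen that the conditions are necessary. In both cases $\Omega^1_{T/G}=0$. So for the converse, by Theorem \ref{main}, it is enough to show that $\Omega^1_{\oX/G}$ is locally free.

(1) By density, $\oX\to W$ factors through the scheme underlying $T$. Hence the subsheaf of monoids $\cN'\subset\cN_{\oX}^{\gp}$ generated by $\cN_{\oX}$ and $\tau(Q)$ lies in $i_*^{\log}\cN_X$, and is a log structure. (Compare the puncturings of \cite{ACGS}.) To see that it is fine, take a local chart $(P,\rho)$ and let $\cN''$ be the fine log structure associated with $P'$. The map $\cN''\to\cN'$ is surjective. It is injective because $\cN_{\oX}^{\gp}\to(\cN'')^{\gp}$ is surjective and its composite with $(\cN'')^{\gp}\to(\cN')^{\gp}=\cN_{\oX}^{\gp}$ is the identity.

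Let $\oY$ be an affine open of $\oX$ with the log structure $\cN'$, and $Y=\oY\cap X$. Then $\oY$ is a $T$-log scheme and $(\oY,Y)$ satisfies $(*)$. Let $(D,\delta)$ be a log derivation of $\oX$ over $W$ which kills $\tau(G)$. The relation $D\alpha(m)=\alpha(m)\delta(m)$ holds for $m\in\tau(Q)$, both sides being zero, and hence for all $m\in\cN'$. Therefore
$$\Omega^1_{\oX/G}|_{\oY}=\Omega^1_{\oY/G}=\Omega^1_{\oY/T}.$$
Form $V=\oV=\oY_\pi$, a $T$-log scheme by \ref{thick}(b). It satisfies $(*)$ trivially. The open subscheme $Y_\pi$ is schematically dense, so $(\oY,Y)\to(\oV,V)$ is boundary exact. The resulting test datum extends, and \ref{thick}(a) gives the claim.

(2) Let $x$ be a geometric point and $N=\cN_{\oX,x}$. The group $\overline N^{\gp}$ is free. Choose a splitting of $N^{\gp}\to\overline N^{\gp}$, and units $u_1,\dots,u_r$ whose differentials generate the classical differentials of $\oX/W$ at $x$. Apply (F1) to $H=G\oplus\overline N^{\gp}\oplus\ZZ^r\to N^{\gp}$. We get a saturated chart $P$ with $\oX\to W[P]$ unramified near $x$. So locally $\oX$ is an exact closed log subscheme of a strict \'etale $W[P]$-scheme $E$, and $\Omega^1_{E/G}=\cO_E\otimes H/G$ is free.

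The log scheme $E$ is log regular. Hence it is normal, and $\cN_E$ is the sheaf of functions invertible on the preimage of $W[H]$ \cite[8.2, 4.1, 11.6]{K2}. The open locus $E^\circ$ where $\tau(Q)\subset\cN_E$ contains this preimage and $X$, and it maps to $T$. It follows that $(E,E^\circ)$ is a $T$-log scheme with boundary satisfying $(*)$. Connected \'etale $E$-schemes are integral, so $(\oX,X)\to(E,E^\circ)$ is boundary exact. By hypothesis there is, \'etale locally, a $G$-retraction of $E$ onto $\oX$. So $\Omega^1_{\oX/G}$ is locally a direct summand of $\Omega^1_{E/G}|_{\oX}$.\eop

\nr{\bf Examples:} We finish by showing that Theorem \ref{main} does not hold in full if $(*)$ is imposed on all objects.

(a) {\it Over a general closed $T\subset W[Q]$, smoothness then does not imply {\rm (C)}.} Let $k$ be algebraically closed of characteristic $p>3$, and $W=\spec k$. Let $C\subset\mathbb P^2$ be an ordinary elliptic curve in Hesse form, so that $C-C[3]=C\cap\Gm^2$. Let $x\in C$ have order $p$. Put $\oX=C-C[3]$ with the log structure of the divisor $x$, and $T=X=\oX-\{x\}$. The coordinates $a,b$ of $\Gm^2$ and a function with divisor $p(0)-p(x)$ embed $T$ as a closed subscheme of $W[\ZZ^3]$. Take $G=\ZZ^3$.

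Let $(\oY,Y)\to(\oV,V)$ be an exact closed immersion with $(\oV,V)$ satisfying $(*)$, and let $(\oY,Y)\to(\oX,X)$ be a morphism. The sections $\tau(a),\tau(b)$ are units on $\oY$, hence near $\oY$. So near $\oY$ the morphism $V\to T$ extends to a morphism of schemes $\oV\to\oX$. A local parameter at $x$ pulls back to a function invertible on $V$. By $(*)$ it lies in $\cN_{\oV}^{\gp}$, and by exactness it lies in $\cN_{\oV}$ near $\oY$. So the extension is a morphism of log schemes. It agrees with $\oY\to\oX$ by density, and over a neighbourhood of $\oY$ its graph is $\oX\overline{\times}_T\oV$. Thus both conditions of \cite{GK} for smoothness hold, with $Z$ open in $\oV$.

On the other hand, if a unit $f$ on $T$ has order $n$ at $x$, then $nx\in C[3]$, so $p$ divides $n$. Hence $\dlog f$ has residue zero at $x$. So $\Omega^1_{\oX/G}\neq0$, while $\Omega^1_{X/T}=0$. Therefore (J) and (C) fail, and they fail for every choice of $G$ and $\sigma$.

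(b) {\it Weak smoothness then does not imply smoothness.} Let $T=W=\spec k[t]$ with trivial log structure, and $G=0$. Let $\oX$ be $W$ with the log structure of the origin, and $X=\{t\ne0\}$. Given a first order thickening satisfying $(*)$ and a morphism $(\oL',L')\to(\oX,X)$, the function $t$ is invertible on $L$. As in (a) it lies in $\cN_{\oL}$, so the morphism extends. But $\Omega^1_{\oX/G}=k\cdot\dlog t$ is not locally free. By Theorem \ref{star}(1), some test datum satisfying $(*)$ does not extend.

\end{document}
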